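# Intuitionistic temporal logic with "henceforth" is decidable over dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the intuitionistic temporal logic of dynamical topological systems is decidable in its full language: "next", "eventually", both known readings of "henceforth", and the universal modality. In particular, the logic proposed by Kremer in 2004 is decidable. Every non-valid formula has a computable ω-regular countermodel, although the full logic has no primitive recursive decision procedure. In contrast, the logics of open maps, of homeomorphisms and of persistent posets are $\Pi^1_1$-hard, and so have no recursive axiomatization.

## 1. Introduction

A *dynamical system* is a topological space $X$ with a continuous map $f\colon X\to X$. A set $U$ is *invariant* if $f[U]\subseteq U$. A *model* assigns an open set $[\![p]\!]$ to each variable $p$. The connectives $\bot,\wedge,\vee$ are read as $\varnothing,\cap,\cup$, and

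$$
\begin{aligned}
[\![\varphi\to\psi]\!]&=\operatorname{int}\big((X\setminus[\![\varphi]\!])\cup[\![\psi]\!]\big), &
[\![\bigcirc\varphi]\!]&=f^{-1}[\![\varphi]\!],\\
[\![\Diamond\varphi]\!]&=\textstyle\bigcup_{n\ge0}f^{-n}[\![\varphi]\!], &
[\![\Box\varphi]\!]&=\operatorname{int}\textstyle\bigcap_{n\ge0}f^{-n}[\![\varphi]\!].
\end{aligned}
$$

Further, $[\![\boxdot\varphi]\!]$ is the largest open invariant subset of $[\![\varphi]\!]$. The set $[\![\forall\varphi]\!]$ is $X$ if $[\![\varphi]\!]=X$, and is empty otherwise. A formula is *valid* over a class of systems if it is true everywhere in every model on a system in the class.

The operator $\Box$ is Kremer's "henceforth" [15]. The operator $\boxdot$ is the strong "henceforth" of [5, 6], where it is written $\Box$. The language with $\bigcirc,\Diamond,\Box,\forall$ is the full language of Boudou, Diéguez and Fernández-Duque [4].

### Previous results

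Classical dynamic topological logic is undecidable [14], though recursively enumerable [10]. This led to the search for a decidable intuitionistic replacement.

- Fernández-Duque [11] proved that the fragment with $\bigcirc,\Diamond,\forall$ is decidable, and [4] axiomatized it. Neither result covers "henceforth".
- Decidability over dynamical systems is stated as open for $\Box$ in [5, §1] and for $\boxdot$ in [4, §12].
- Over systems whose space is a poset, the logic with $\bigcirc,\Diamond,\Box$ is decidable [2, 3], and its extension by co-implication has been axiomatized [12]. This is a different logic: $\Box(p\vee q)\to\Box p\vee\Diamond q$ holds on posets but not on all spaces [5].
- For *persistent posets*, that is, posets with a continuous open map, the finite model property fails [2]. Whether the logic is recursively enumerable is Question 5 in the arXiv version of [6].

To my knowledge, the best previous lower bound for all these logics was PSPACE-hardness.

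### New results

**Theorem 1.** *Validity over all dynamical systems is decidable for the language with $\bigcirc,\Diamond,\Box,\boxdot,\forall$. For every non-valid formula one can compute a countermodel consisting of an ω-regular set of sequences over a finite poset, with the shift map.*

**Theorem 2.** *Reachability for lossy channel systems reduces in polynomial time to validity over all dynamical systems in the language with $\bigcirc,\Diamond,\Box,\forall$. Hence this logic is not primitive recursive, nor even multiply recursive.*

**Theorem 3.** *Let $\mathcal C$ be a class of dynamical systems with open maps that contains all automorphisms of posets, and let $\mathsf H\in\{\Box,\boxdot,\forall\}$.*

1. *Validity over $\mathcal C$ in the language with $\bigcirc,\Diamond,\mathsf H$ is $\Pi^1_1$-hard.*
2. *Validity over $\mathcal C$ in the language with $\bigcirc,\mathsf H$ is undecidable.*
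3. *Validity over persistent posets in the language with $\bigcirc,\Box$ is $\Pi^1_1$-hard.*

Theorem 3 applies to open maps, to homeomorphisms and to persistent posets. It gives a negative answer to the axiomatization problems for open maps and persistent posets raised in [4, §12]. For arbitrary continuous maps, Theorem 1 gives a recursive axiomatization. I do not settle whether a finite one exists.

### Method and credits

For each finite set of formulas there is a largest model made of sequences of types (§2). We approximate it from above, using finite words that end in a placeholder for the future. The key fact is that each approximation is regular (§4). Either the approximation is exact, or it reveals a finite tree that occurs in no model. We then forbid that tree and repeat, and Kruskal's theorem ensures termination (§5). The operator $\boxdot$ is handled by a separate lemma (§3).

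Our sequence spaces are a variant of the limit models of [10, 11]. Counting simulation types of monotonically labelled orders is an idea from [3, 11]. Kruskal's theorem and lossy channels were applied to related classical logics in [13, 14]. Lemma 5.1 is a form of tree duality [17]. Theorem 3 uses the Rieger–Nishimura ladder. Coding counters by intuitionistic formulas is familiar from work of Shehtman and Chagrov; see [8].

### Conventions

A preorder carries the topology whose open sets are the up-sets. Words of equal length over a preordered alphabet are compared letter by letter. We write $\sigma|n$ for the prefix of length $n$ of $\sigma=\sigma_0\sigma_1\cdots$, and $S$ for the shift.

"Regular" applies to sets of finite or infinite words, and computing a regular set means computing an automaton for it. We use two classical results.

- **Büchi [7].** Sets of words definable in monadic second-order logic are effectively regular, and inclusion between regular sets is decidable. This covers definitions that start from regular sets and use Boolean operations, prefixes, suffixes, letterwise comparison, and quantification over positions and words.
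- **Kruskal [16].** In every infinite sequence of finite rooted trees labelled from a finite set, some tree maps into a later one by a map preserving labels and the ancestor order.

## 2. Models as sets of sequences

Fix a finite set $\Sigma$ of formulas closed under subformulas. Fix also a set $\Pi\subseteq\Sigma$ of formulas of the form $\forall\varphi$, which is a guess at the true ones. In §§2–5, all formulas mentioned belong to $\Sigma$.

A *type* is a set $t\subseteq\Sigma$ such that:

- $\bot\notin t$, and membership in $t$ respects $\wedge$ and $\vee$ classically;
- if $\varphi\to\psi\in t$ and $\varphi\in t$, then $\psi\in t$;
- $\forall\varphi\in t$ iff $\forall\varphi\in\Pi$, and $\forall\varphi\in t$ implies $\varphi\in t$.

Let $T$ be the set of types, ordered by inclusion. Write $t\leadsto t'$ if the following hold:

$$
\begin{aligned}
\bigcirc\varphi\in t&\iff\varphi\in t',\\
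\Diamond\varphi\in t&\iff\varphi\in t\text{ or }\Diamond\varphi\in t',\\
\boxdot\varphi\in t&\iff\varphi\in t\text{ and }\boxdot\varphi\in t'.
\end{aligned}
$$

A sequence $\sigma\in T^\omega$ is *sensible* if, for every $i$:

- $\sigma_i\leadsto\sigma_{i+1}$;
- $\Box\varphi\in\sigma_i$ implies $\varphi\in\sigma_j$ for all $j\ge i$;
- $\Diamond\varphi\in\sigma_i$ implies $\varphi\in\sigma_j$ for some $j\ge i$.

Give $T^\omega$ the product topology. The sets $\{\tau:\tau|n\ge\sigma|n\}$ form a neighbourhood base at $\sigma$, and $S$ is continuous.

A *label* is a pair $(t,A)$ with $t\in T$ and $A\subseteq\Sigma$. We write the label of an object $x$ as $\lambda(x)=(\operatorname{now}(x),\operatorname{alw}(x))$. For sequences, put
$$\lambda(\sigma)=\Big(\sigma_0,\ \bigcap_i\sigma_i\Big).$$

A *defect* of a type $t$ is a formula of the form $\varphi\to\psi$ or $\Box\varphi$ in $\Sigma\setminus t$. An object with label $(t,A)$ *refutes* $\varphi\to\psi$ if $\varphi\in t$ and $\psi\notin t$. It *refutes* $\Box\varphi$ if $\varphi\notin A$.

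A *sequence model* is an $S$-invariant set $\Omega$ of sensible sequences with two properties.

**(W)** For every $\sigma\in\Omega$, every defect $\delta$ of $\sigma_0$ and every $n$, some $\tau\in\Omega$ with $\tau|n\ge\sigma|n$ refutes $\delta$.

**(I)** Let $\boxdot\varphi\in\Sigma$, and let $U\subseteq\Omega$ be invariant and open in $\Omega$. If $\varphi\in\sigma_0$ for all $\sigma\in U$, then $\boxdot\varphi\in\sigma_0$ for all $\sigma\in U$.

Both properties are preserved by unions of invariant sets. For (I), intersect $U$ with each member of the union. So there is a largest sequence model, which we call $\Omega^*$.

**Lemma 2.1.** *A formula $\chi\in\Sigma$ is non-valid iff there is a choice of $\Pi$ with the following property: for $\psi=\chi$, and for each $\psi$ with $\forall\psi\in\Sigma\setminus\Pi$, some $\sigma\in\Omega^*$ has $\psi\notin\sigma_0$. In that case $(\Omega^*,S)$ carries a countermodel to $\chi$.*

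*Proof.* Take a countermodel on $(X,f)$, and let $\Pi$ consist of its true $\forall$-formulas. Let $h(x)_i$ be the set of formulas of $\Sigma$ true at $f^i(x)$. Then $h\colon X\to T^\omega$ is continuous and $hf=Sh$.

Each $h(x)$ is sensible. For the clause on $\boxdot$, note that $[\![\varphi]\!]\cap f^{-1}[\![\boxdot\varphi]\!]$ is open, contains $[\![\boxdot\varphi]\!]$ and is invariant, so it equals $[\![\boxdot\varphi]\!]$.

If $\delta$ is a defect of $h(x)_0$, every neighbourhood of $x$ contains a point $y$ such that $h(y)$ refutes $\delta$. By continuity, $h[X]$ satisfies (W). If $U\subseteq h[X]$ is as in (I), then $h^{-1}[U]$ is an open invariant subset of $[\![\varphi]\!]$, which gives (I). Thus $h[X]\subseteq\Omega^*$, and the stated property holds.

Conversely, assume the property and put $[\![p]\!]=\{\sigma\in\Omega^*:p\in\sigma_0\}$. We show by induction that $[\![\varphi]\!]=\{\sigma\in\Omega^*:\varphi\in\sigma_0\}$.

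- The cases $\bot,\wedge,\vee,\bigcirc,\Diamond$ follow from the definitions of type and sensible sequence.
- Let $\delta$ be an implication or a $\Box$-formula. If $\delta\in\sigma_0$, no point of the neighbourhood $\{\tau\in\Omega^*:\tau_0\supseteq\sigma_0\}$ refutes $\delta$, so $\delta$ is true at $\sigma$. If $\delta\notin\sigma_0$, then (W) makes it false at $\sigma$.
- The set $\{\sigma\in\Omega^*:\boxdot\varphi\in\sigma_0\}$ is an open invariant subset of $[\![\varphi]\!]$. By (I) it is the largest one.
- The case $\forall$ follows from the definition of type and the assumed property. ∎

Theorem 1 therefore follows from the next result, which is proved in §§3–5.

**Theorem 2.2.** *The set $\Omega^*$ is regular and can be computed from $\Sigma$ and $\Pi$.*

For $L\subseteq T^*$ define
$$\lim L=\{\sigma\in T^\omega:\text{for every }n\text{ some }u\in L\text{ has }|u|\ge n\text{ and }u|n\ge\sigma|n\}.$$
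This operation effectively preserves regularity.

## 3. Enforcing condition (I)

Let $B$ be a regular invariant set of sensible sequences. Call $\Omega\subseteq B$ *full* if $\sigma\in B$ and $S\sigma\in\Omega$ together imply $\sigma\in\Omega$.

**Lemma 3.1.** *The largest invariant subset of $B$ satisfying (I), denoted $\operatorname{core}(B)$, is full, regular and computable from $B$.*

*Proof.* Since $B$ is regular, it has finitely many residuals $\{\tau:u\tau\in B\}$. Call $L\subseteq T^*$ *simple* if membership of $u$ in $L$ depends only on the residual of $u$. There are finitely many simple sets.

Let $\Omega\subseteq B$ be regular, invariant and full, and fix $\boxdot\varphi\in\Sigma$. Work in the subspace $\Omega$. Let $U_\varphi$ be the largest open invariant subset of $\{\sigma\in\Omega:\varphi\in\sigma_0\}$, and let $K_\varphi=\Omega\setminus U_\varphi$. We first compute a simple set $L$ such that
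$$K_\varphi=\{\sigma\in\Omega:\text{for some }j,\ \varphi\notin\sigma_j\text{ or }S^j\sigma\in\lim L\}.\tag{1}$$

Define
$$E_0=\{\sigma\in\Omega:\exists j\ \varphi\notin\sigma_j\},\qquad E_{k+1}=\{\sigma\in\Omega:\exists j\ S^j\sigma\in\operatorname{cl}E_k\}.$$
These sets increase with $k$ and are disjoint from $U_\varphi$. By induction on $k$, for $\sigma\in\Omega$,
$$\sigma\in E_k\iff\varphi\notin\sigma_0\text{ or }S\sigma\in E_k.\tag{2}$$
The only nontrivial case of the inductive step is $\sigma\in\operatorname{cl}E_k$ with $\varphi\in\sigma_0$. All points near $\sigma$ then have $\varphi$ in their first letter. So $S$ maps the points of $E_k$ near $\sigma$ into $E_k$, and $S\sigma\in\operatorname{cl}E_k$.

The sets $L_k=\{u:u\tau\in B\text{ for some }\tau\in E_k\}$ are simple and increase with $k$. For $\sigma\in\Omega\setminus E_0$ we have
$$\sigma\in\operatorname{cl}E_k\iff\sigma\in\lim L_k.$$
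Indeed, if $\rho\in E_k$ and $\rho|n\ge\sigma|n$, then $S^n\rho\in E_k$ by (2), so $\rho|n\in L_k$. Conversely, if $u\tau\in B$ and $\tau\in E_k$, then $u\tau\in E_k$ by fullness and (2).

Since $\Omega\setminus E_0$ is invariant, it follows that $E_{k+1}$ is the right side of (1) with $L=L_k$. Compute these sets until $L_k=L_{k+1}$. Then $E_{k+1}=E_{k+2}$, so $E_{k+1}$ is closed. By (2), its complement is invariant and has $\varphi$ in every first letter. Hence $E_{k+1}=K_\varphi$, which proves (1).

Now put
$$\Omega'=\{\sigma\in\Omega:\ S^i\sigma\in K_\varphi\text{ whenever }\boxdot\varphi\in\Sigma\setminus\sigma_i\}.$$
This set is computable, regular and invariant. It is full by (2), because $\boxdot\varphi\notin\sigma_0$ implies $\varphi\notin\sigma_0$ or $\boxdot\varphi\notin\sigma_1$. It contains every invariant $\Omega_0\subseteq\Omega$ satisfying (I), as we see by applying (I) to $U_\varphi\cap\Omega_0$. If $\Omega'=\Omega$, then $\Omega$ satisfies (I).

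By (1), $\Omega'$ is the intersection of $\Omega$ with a set determined by one simple language for each $\boxdot\varphi\in\Sigma$. There are only finitely many such sets. So iterating $\Omega\mapsto\Omega'$ from $B$ reaches a fixed point after finitely many steps, and that fixed point is $\operatorname{core}(B)$. ∎

## 4. Finite words with a placeholder

A *template* is a finite preorder $D$ with a labelling $\lambda$ such that $\operatorname{now}$ is monotone. The component $\operatorname{alw}$ need not be monotone. Write $d\sim d'$ if $d\le d'\le d$, and write $[d]$ for the $\sim$-class of $d$. Fix a template $D$.

A *stub* is a word $ud$ with $u\in T^*$ and $d\in D$. Its *tails* are the stubs $vd$ where $v$ is a suffix of $u$, possibly $u$ itself or the empty word. Stubs of equal length are ordered letter by letter, and stubs of different lengths are incomparable. For nonempty $u$, let $\bigcap u$ and $\bigcup u$ be the intersection and union of its letters, and put
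$$\lambda(ud)=\Big(u_0,\ \bigcap u\cap\operatorname{alw}(d)\Big).$$

A stub $ud$ is *sensible* if:

- consecutive letters of the word $u\operatorname{now}(d)$ are related by $\leadsto$;
- whenever $\Box\varphi\in u_i$, we have $\varphi\in\operatorname{alw}(d)$ and $\varphi\in u_j$ for $i\le j<|u|$.

We use the following observation.

**(∗)** Suppose $x$ is a stub, $ux$ is sensible, and $y$ is a sensible stub or sensible sequence with $\lambda(y)=\lambda(x)$. Then $uy$ is sensible and $\lambda(uy)=\lambda(ux)$.

When $y$ is a sequence, this uses that a formula $\Diamond\varphi\in u_i$ is either fulfilled within $u$ or passed on to $y_0$ by $\leadsto$.

A set $R$ of sensible stubs is *coherent* if:

- it contains $D$ and is closed under taking tails;
- for each $x\in R\setminus D$ and each defect $\delta$ of $\operatorname{now}(x)$, some $y\in R$ with $y\ge x$ refutes $\delta$.

The set $D$ is coherent, and unions of coherent sets are coherent. From now on, $R$ denotes the largest coherent set.

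A *simulation* is a relation $Z\subseteq R\times R$ such that $xZy$ implies two things: $\lambda(x)=\lambda(y)$, and for every $x'\ge x$ in $R$ there is $y'\ge y$ with $x'Zy'$. Write $x\preceq y$ if some simulation relates $x$ to $y$. This relation is a preorder and is itself a simulation. Call $x$ and $y$ *similar* if $x\preceq y\preceq x$.

**Lemma 4.1.**

1. *If $ux\in R$ and $x\preceq y$, then $uy\in R$.*
2. *If $ud'\in R$, $d\sim d'$ and $ud$ is sensible, then $ud\in R$.*

*Proof.* In each case we show that the set of all stubs so obtained, which contains $R$, is coherent.

(1) The set is closed under tails, and its members are sensible by (∗). If $u$ is empty, then $uy\in R$ already. Otherwise, let $\delta$ be a defect of $u_0$. It is refuted by some $u'x'\in R$ with $u'\ge u$ and $x'\ge x$. Choose $y'\ge y$ with $x'\preceq y'$. Then $u'y'$ belongs to the set, lies above $uy$, and refutes $\delta$ by (∗).

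(2) The set is closed under tails. For nonempty $u$, the stubs $ud$ and $ud'$ have the same first letter and the same stubs above them. So the same witnesses serve for both. ∎

The next lemma is the central point. The labels $\lambda$ are not monotone, so they can alternate arbitrarily often along a chain. Lemma 4.1(2) lets us replace them by monotone data.

**Lemma 4.2.** *The number of similarity classes in $R$ has a finite bound $N$ computable from $\Sigma$ and $D$.*

*Proof.* For $x=ud\in R\setminus D$, define its *summary* by
$$s(x)=\Big(u_0,\ \bigcap u,\ \bigcup u,\ [d]\Big).$$
This is a monotone map into the finite poset $T\times2^\Sigma\times2^\Sigma\times(D/{\sim})$. By downward induction on $s(x)$, define the *code* $c(x)=(s(x),C(x))$, where
$$C(x)=\{c(y):y\in R,\ y\ge x,\ s(y)>s(x)\}.$$
The same induction gives a computable finite bound $M$ on the number of codes.

Let $Z$ consist of the pairs $(ud,vd)$ such that $ud\in R\setminus D$ and, for some $d'$,
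$$vd'\in R\setminus D,\qquad s(ud)=s(vd'),\qquad C(ud)\subseteq C(vd').$$
We claim that $Z$ is a simulation. Take such a pair, together with $d'$.

First, $vd\in R$. We have $d\sim d'$, so $\operatorname{now}(d)=\operatorname{now}(d')$. Since $vd'$ is sensible, $vd$ is sensible provided that $\Box\varphi\in\bigcup v$ implies $\varphi\in\operatorname{alw}(d)$. This holds because $\bigcup v=\bigcup u$ and $ud$ is sensible. So Lemma 4.1(2) applies.

Second, $\lambda(vd)=\lambda(ud)$, since $v_0=u_0$ and $\bigcap v=\bigcap u$.

Third, let $x=u'e\ge ud$ be in $R$. There is $v'e'\ge vd'$ in $R$ with $s(x)=s(v'e')$ and $C(x)\subseteq C(v'e')$:

- If $s(x)=s(ud)$, then $C(x)\subseteq C(ud)$, and we take $vd'$ itself.
- Otherwise $c(x)\in C(ud)\subseteq C(vd')$, and we take a stub above $vd'$ with code $c(x)$.

Then $(u'e,v'e)\in Z$ and $v'e\ge vd$. This proves the claim.

In particular, two stubs in $R\setminus D$ with the same last letter and the same code are similar. So we may take $N=|D|(M+1)$. ∎

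**Lemma 4.3.** *The set $R$ is regular and computable from $D$.*

*Proof.* By Lemma 4.1(1), for $x\in R$ the set $\{u:ux\in R\}$ depends only on the similarity class of $x$. A nonempty word outside $R$ is not a suffix of any member of $R$. By the Myhill–Nerode theorem, the reversal of $R$ is accepted by a deterministic automaton with at most $N+2$ states.

There are finitely many languages whose reversals have such an automaton. Coherence of a regular language is decidable by Büchi's theorem. The union of the coherent languages on this finite list is $R$. ∎

We write a finite labelled tree as $\theta=a(\theta_1,\dots,\theta_k)$, where $k\ge0$, $a$ is the root label, and the $\theta_i$ are the immediate subtrees. In a topological space $Y$ with a labelling $\lambda$, define
$$[\theta]_Y=\lambda^{-1}(a)\cap\bigcap_{i=1}^k\operatorname{cl}[\theta_i]_Y.$$
The tree *occurs* in $Y$ if this set is nonempty. Three facts follow by induction on $\theta$.

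- A continuous label-preserving map $Y\to Y'$ sends $[\theta]_Y$ into $[\theta]_{Y'}$.
- A tree occurs in a preorder iff it maps into the preorder preserving labels and order, where the root is the least node of the tree.
- The set $[\theta]_R$ is effectively regular and is a union of similarity classes.

**Lemma 4.4.** *For each $d\in D$ one can compute a tree $\theta_d$ that occurs in $D$ and such that $d\preceq x$ for every $x\in[\theta_d]_R$.*

*Proof.* Let $\theta_d^0$ be a single node labelled $\lambda(d)$. Let $\theta_d^{k+1}$ have root label $\lambda(d)$ and immediate subtrees $\theta_e^k$ for all $e\ge d$. By induction, $d\in[\theta_d^k]_D$, and the sets $[\theta_d^k]_R$ decrease with $k$.

By Lemma 4.2 there is a $k$ with $[\theta_d^k]_R=[\theta_d^{k+1}]_R$ for all $d$. We find it by testing equality of regular sets. For this $k$, the relation $\{(d,x):d\in D,\ x\in[\theta_d^k]_R\}$ is a simulation. Put $\theta_d=\theta_d^k$. ∎

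## 5. The decision procedure

**Lemma 5.1.** *From a finite set $\mathcal F$ of trees one can compute a template $D(\mathcal F)$ such that:*

1. *no member of $\mathcal F$ occurs in $D(\mathcal F)$;*
2. *if no member of $\mathcal F$ occurs in $\Omega^*$, there is a continuous label-preserving map $\pi\colon\Omega^*\to D(\mathcal F)$.*

*Proof.* Let $\mathcal F^+$ be the closure of $\mathcal F$ under immediate subtrees. The points of $D=D(\mathcal F)$ are the pairs $(a,Q)$, where $a$ is a label and $Q\subseteq\mathcal F^+\setminus\mathcal F$, such that
$$\theta=a(\theta_1,\dots,\theta_k)\in\mathcal F^+\text{ and }\theta_1,\dots,\theta_k\in Q\quad\Longrightarrow\quad\theta\in Q.$$
The label of $(a,Q)$ is $a$. Put $((t,A),Q)\le((t',A'),Q')$ iff $t\subseteq t'$ and $Q\supseteq Q'$.

By induction on $\theta\in\mathcal F^+$, if $(a,Q)\in\operatorname{cl}[\theta]_D$ then $\theta\in Q$. This gives (1).

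For (2), put
$$\pi(\sigma)=\big(\lambda(\sigma),\ \{\theta\in\mathcal F^+:\sigma\in\operatorname{cl}[\theta]_{\Omega^*}\}\big).$$
This is a point of $D$. Every $\tau$ sufficiently near $\sigma$ has $\tau_0\supseteq\sigma_0$. It also avoids those of the finitely many closed sets $\operatorname{cl}[\theta]_{\Omega^*}$ that $\sigma$ avoids. Hence $\pi(\tau)\ge\pi(\sigma)$, and $\pi$ is continuous. ∎

For a set $Y$ of stubs, put $\lim Y=\lim\{u:ud\in Y\text{ for some }d\in D\}$. Let $R_\delta$ be the set of stubs in $R$ that refute $\delta$.

**The algorithm.** Start with $\mathcal F=\varnothing$ and repeat the following round.

1. Compute $D=D(\mathcal F)$, the corresponding set $R$, and the trees $\theta_d$.
2. Compute the set $B$ of sensible sequences $\sigma$ such that $S^i\sigma\in\lim R_\delta$ for every $i$ and every defect $\delta$ of $\sigma_i$. This set is regular and invariant. Compute $\Omega=\operatorname{core}(B)$.
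3. Call $d\in D$ *realized* if there is a sequence
$$\tau_d\in\Omega\cap\lim[\theta_d]_R\quad\text{with}\quad\lambda(\tau_d)=\lambda(d).$$
This is decidable. If every $d$ is realized, output $\Omega$ and stop. Otherwise add $\theta_d$ to $\mathcal F$ for one unrealized $d$.

**Lemma 5.2.** *Suppose that no member of $\mathcal F$ occurs in $\Omega^*$. Then $\Omega^*\subseteq\Omega$, and $d$ is realized whenever $\theta_d$ occurs in $\Omega^*$.*

*Proof.* Take $\pi$ from Lemma 5.1 and put $\pi_n(\sigma)=(\sigma|n)\,\pi(S^n\sigma)$. Each $\pi_n$ is a continuous label-preserving map from $\Omega^*$ to the sensible stubs.

The set $D\cup\bigcup_n\pi_n[\Omega^*]$ is coherent. It is closed under tails because $\Omega^*$ is invariant. For witnesses, note that $\{\tau:\pi_n(\tau)\ge\pi_n(\sigma)\}$ is a neighbourhood of $\sigma$. By (W), it contains a sequence refuting any given defect of $\sigma_0$. Thus each $\pi_n$ maps into $R$.

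If $\tau\in\Omega^*$ refutes $\delta$, then $\pi_n(\tau)\in R_\delta$ for all $n$. So (W) and invariance give $\Omega^*\subseteq B$. Since $\Omega^*$ satisfies (I), we get $\Omega^*\subseteq\operatorname{core}(B)=\Omega$.

Finally, let $\sigma\in[\theta_d]_{\Omega^*}$. Then $\lambda(\sigma)=\lambda(d)$, and $\pi_n(\sigma)\in[\theta_d]_R$ for all $n$. So we may take $\tau_d=\sigma$. ∎

**Lemma 5.3.** *If every $d$ is realized, then $\Omega$ is a sequence model.*

*Proof.* Only (W) remains to be shown. We first prove
$$ud\in R\quad\Longrightarrow\quad u\tau_d\in\Omega\ \text{ and }\ \lambda(u\tau_d)=\lambda(ud).\tag{3}$$
By (∗), $u\tau_d$ is sensible and has the stated label. Since $\Omega$ is full and $\tau_d\in\Omega$, it suffices to show that $u\tau_d\in B$.

The condition defining $B$ holds at the positions inside $\tau_d$. For the other positions, let $v$ be a nonempty suffix of $u$ and let $\delta$ be a defect of $v_0$. We need $v\tau_d\in\lim R_\delta$. By coherence, there is $v'e\in R_\delta$ with $v'\ge v$ and $e\ge d$.

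Fix $n$. Since $\tau_d\in\lim[\theta_d]_R$, there is $x=wd'\in[\theta_d]_R$ with $|w|\ge n$ and $w|n\ge\tau_d|n$. By Lemma 4.4, $d\preceq x$. So there is $y\ge x$ with $e\preceq y$. By Lemma 4.1(1) and (∗), $v'y\in R_\delta$. The first $|v|+n$ letters of $v'y$ lie above those of $v\tau_d$. As $n$ was arbitrary, $v\tau_d\in\lim R_\delta$. This proves (3).

Now let $\sigma\in\Omega$, let $\delta$ be a defect of $\sigma_0$, and fix $n$. Since $\sigma\in B$, some $ud\in R_\delta$ has $|u|\ge n$ and $u|n\ge\sigma|n$. By (3), $u\tau_d$ is the witness required in (W). ∎

*Proof of Theorem 2.2, and hence of Theorem 1.* By Lemma 5.2 and induction on the rounds, no member of $\mathcal F$ ever occurs in $\Omega^*$, and $\Omega^*\subseteq\Omega$ in every round. If the algorithm stops, Lemma 5.3 gives $\Omega=\Omega^*$.

Suppose that it never stops. By Kruskal's theorem, some added tree $\theta$ maps into a tree $\theta'$ added later, preserving labels and order. Consider the round that adds $\theta'$. By Lemma 4.4, $\theta'$ occurs in $D(\mathcal F)$, and therefore so does $\theta$. But $\theta\in\mathcal F$, which contradicts Lemma 5.1(1). ∎

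## 6. The lower bound

A *lossy channel system* has finitely many states, a finite alphabet and finitely many rules. A configuration is a pair $(q,w)$ of a state and a word.

- A write rule $(q,!a,q')$ allows the step $(q,w)\to(q',wa)$.
- A read rule $(q,?a,q')$ allows the step $(q,aw)\to(q',w)$.
- A loss deletes any one letter of $w$, and is always allowed.

The problem of whether a given state $q_f$ is reachable from $(q_0,\varepsilon)$ is not multiply recursive [9]; see also [18].

We first replace reads by *peeks*, which allow $(q,aw)\to(q',aw)$. Add a letter $\#$, and call the enlarged alphabet $\Gamma$. Using a fresh intermediate state for each rule, replace "write $a$" by "write $a$, then write $\#$". Likewise replace "read $a$" by "peek at $a$, then peek at $\#$".

The new system reaches $q_f$ from $(q_0,\#)$ iff the old one reaches it from $(q_0,\varepsilon)$. In one direction, lose the initial $\#$, and lose each letter just after peeking at it. In the other direction, erase all $\#$'s from the run. Between peeking at $a$ and peeking at $\#$, that occurrence of $a$ must have been lost, so the two peeks amount to a read together with losses.

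Work with the new system. Use each $a\in\Gamma$ as a variable, and take a variable $z_q$ for each state. Let $\Theta$ be the conjunction of the following formulas:

- **(a)** $\bigcirc z_q\to z_q$, for each state $q$;
- **(b)** $(\Box a\to\bigcirc z_{q'})\to z_q$, for each rule from $q$ to $q'$ that writes $a$;
- **(c)** $a\to\Diamond(z_{q'}\to z_q)$, for each rule from $q$ to $q'$ that peeks at $a$;
- **(d)** $z_{q_f}$.

Put $\chi=\forall\Theta\to(\Box\#\to\bigcirc z_{q_0})$. Theorem 2 follows from the next proposition.

**Proposition 6.1.** *The formula $\chi$ is valid iff $q_f$ is reachable from $(q_0,\#)$.*

*Proof.* **Suppose that $\chi$ fails in a model.** Then $\Theta$ is true everywhere. Put $Z_q=X\setminus[\![z_q]\!]$ and $G_a=\bigcap_nf^{-n}[\![a]\!]$. Define closed sets by
$$C(q,\varepsilon)=Z_q,\qquad C(q,aw)=\operatorname{cl}\big(G_a\cap C(q,w)\big).$$
The sets $G_a$ are invariant. By (a) and continuity, so are the sets $C(q,w)$.

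Since $\chi$ fails, some $x\in[\![\Box\#]\!]$ has $f(x)\in Z_{q_0}$. Hence $C(q_0,\#)\neq\varnothing$. We show that every step of the system preserves nonemptiness.

*Loss.* We have $C(q,aw)\subseteq C(q,w)$, and therefore $C(q,vaw)\subseteq C(q,vw)$.

*Write.* By (b), $Z_q\subseteq\operatorname{cl}([\![\Box a]\!]\cap f^{-1}Z_{q'})$. So $f[Z_q]\subseteq C(q',a)$. Induction on $w$ gives $f[C(q,w)]\subseteq C(q',wa)$.

*Peek.* The open set $U=[\![z_{q'}\to z_q]\!]$ satisfies $U\cap Z_q\subseteq Z_{q'}$. Using $U\cap\operatorname{cl}Y\subseteq\operatorname{cl}(U\cap Y)$, induction gives $U\cap C(q,w)\subseteq C(q',w)$ for all $w$. If $C(q,aw)\neq\varnothing$, choose $x\in G_a\cap C(q,w)$. By (c), some $f^n(x)$ lies in $U$. This point belongs to $G_a\cap C(q',w)$, so $C(q',aw)\neq\varnothing$.

By (d), $C(q_f,w)\subseteq Z_{q_f}=\varnothing$ for all $w$. Hence $q_f$ is unreachable.

**Suppose that $q_f$ is unreachable.** Let $W$ consist of the nonempty words $u$ over $\Gamma$ and their marked copies $u^\bullet$. Put $u\le v$ and $u\le v^\bullet$ when $u$ is a prefix of $v$. A marked word lies below only itself.

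A *move* leads from $u$ or $u^\bullet$ to an unmarked nonempty word, which is either $u$ or $u$ without its first letter. Let $X\subseteq W^\omega$ be the set of infinite paths of moves whose words eventually have length one. Give $X$ the topology induced by the product, and let $f$ be the shift. Every finite path of moves extends to a point of $X$.

Let $a$ be true at $x$ iff it occurs in the word $x_0$. Let $z_q$ be false at $x$ iff $x_0$ is unmarked and $(q,x_0)$ is reachable. These truth sets are open, because the reachable configurations are closed under losses. Define $Z_q$ as before.

If $x_0$ is marked and ends in $a$, then $x\in[\![\Box a]\!]$. Indeed, the points with this first coordinate form an open set, and moves never delete the last letter.

We check that $\Theta$ holds everywhere. Formula (a) holds because moves only lose letters, and (d) holds by assumption.

For (b), let $x\in Z_q$ and $n\ge1$. Choose $y\in X$ beginning with
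$$(x_0a)^\bullet,\ x_1a,\ \dots,\ x_na.$$
Then $y_i\ge x_i$ for $i\le n$, and $y\in[\![\Box a]\!]$. Since $(q,x_1)$ is reachable, so is $(q',x_1a)$, and thus $f(y)\in Z_{q'}$. As $n$ was arbitrary, $\Box a\to\bigcirc z_{q'}$ is false at $x$.

For (c), suppose that $a$ occurs in $x_0$. Then some $x_n$ begins with $a$, and so does every word above $x_n$. By the peek rule, $Z_q\subseteq Z_{q'}$ holds within the neighbourhood $\{y:y_0\ge x_n\}$ of $f^n(x)$. So $z_{q'}\to z_q$ is true at $f^n(x)$.

Finally, $\Box\#$ is true and $\bigcirc z_{q_0}$ is false at the point $(\#^\bullet,\#,\#,\dots)$. So $\chi$ fails. ∎

## 7. Open maps

We now prove Theorem 3.

**Machines.** Consider nondeterministic machines with finitely many states, an initial state $q_0$, and finitely many registers over $\mathbb N$, all initially $0$. Each transition carries one instruction: an assignment $r:=r'$ or $r:=r+1$, or a test $r=r'$ or $r\neq r'$.

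These machines simulate two-counter machines. For a zero test, compare with a register that is never changed. To decrement a positive $r$, set two auxiliary registers to $0$ and $1$, increment both until the second equals $r$, and copy the first to $r$.

So the existence of an infinite run is undecidable. The existence of a *recurring* run, one that visits $q_0$ infinitely often, is $\Sigma^1_1$-hard, since this is so for nondeterministic two-counter machines [1].

**Formulas.** For pairs of formulas $\alpha=(\alpha^1,\alpha^2)$ and $\beta=(\beta^1,\beta^2)$, let $\alpha\equiv\beta$ abbreviate $(\alpha^1\leftrightarrow\beta^1)\wedge(\alpha^2\leftrightarrow\beta^2)$. Apply $\bigcirc$ to pairs componentwise, and put
$$\alpha^+=\big(\alpha^2,\ \alpha^2\vee(\alpha^2\to\alpha^1)\big).$$
We use the same operation on pairs of elements of a Heyting algebra.

Represent each register by a pair $r$ of variables, and take one more pair $k$ as a clock. Take a variable $c_j$ for each transition $j$. Let $\mathit{at}_q$ be the disjunction of those $c_j$ for which $j$ starts at $q$. Let $\gamma_j$ be the conjunction of:

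- $\bigcirc\mathit{at}_q$, where $q$ is the target of $j$;
- $\bigcirc k\equiv k^+$;
- for each register $r$, the formula $\bigcirc r\equiv r'$ if $j$ performs $r:=r'$, the formula $\bigcirc r\equiv r^+$ if $j$ increments $r$, and $\bigcirc r\equiv r$ otherwise;
- $r\equiv r'$, if $j$ tests $r=r'$.

Define
$$
\begin{aligned}
\mathit{init}&=\mathit{at}_{q_0}\wedge\bigwedge_r(r\equiv k),\\
\mathit{step}&=\bigwedge_j(c_j\to\gamma_j)\wedge\bigwedge_{i\neq j}\neg(c_i\wedge c_j),\\
\mathit{bad}&=(\bigcirc k^2\to k^2)\vee\bigvee_{j\text{ tests }r\neq r'}\big(c_j\wedge(r\equiv r')\big),\\
\xi&=\big(\mathit{init}\wedge\mathsf H(\mathit{step}\wedge\Diamond\mathit{at}_{q_0})\big)\to\Diamond\mathit{bad}.
\end{aligned}
$$

**Lemma 7.1.** *Let $f$ be open. Suppose that $\mathit{init}$ is true at $x$, and that $\mathit{step}$ is true and $\mathit{bad}$ is false at every $f^n(x)$. Then exactly one $c_j$ is true at each $f^n(x)$, and these transitions form a run.*

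*Proof.* Induction shows that exactly one $c_j$ is true at each time, and that these transitions form a path starting at $q_0$. We must show that its tests succeed.

Identify two open sets if they agree on a neighbourhood of $x$. The quotient is a Heyting algebra, and the class of $U$ is its top element iff $x\in U$. For a register or clock $r$, let $r_n$ be the pair of classes of $f^{-n}[\![r^1]\!]$ and $f^{-n}[\![r^2]\!]$.

Since $f$ is continuous and open, $f^{-1}$ commutes with interior and so preserves all Heyting operations. Hence $r\equiv r'$ is true at $f^n(x)$ iff $r_n=r'_n$. Likewise $\bigcirc r\equiv r^+$ is true there iff $r_{n+1}=r_n^+$, and similarly for the other equivalences.

In particular $k_{n+1}=k_n^+$, so $k_n^2\le k_{n+1}^2$. This inequality is strict because $\mathit{bad}$ is false. Thus $k_0,k_1,\dots$ are pairwise distinct.

By induction on $n$, if the first $n$ instructions leave the value $m$ in register $r$, then $r_n=k_m$. So $r\equiv r'$ is true at $f^n(x)$ exactly when the two registers hold the same number. The equality tests succeed because $\mathit{step}$ is true, and the inequality tests succeed because $\mathit{bad}$ is false. ∎

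**A model for a run.** Let $P=\mathbb N\cup\{*\}$, with $*$ as least element. For natural numbers $i,j$, let $j$ lie above $i$ iff $j=i$ or $j\le i-2$.

The sets $J_m=\{0,\dots,m-1\}$ are up-sets of $P$. The Heyting implication $J_{m+1}\to J_m$ consists of the points that do not have $m$ above them, so it equals $J_m\cup\{m+1\}$. Therefore
$$(J_m,J_{m+1})^+=(J_{m+1},J_{m+2}).$$

Let $X=P\times\mathbb Z$ be a disjoint union of copies of $P$, with $f(i,n)=(i,n+1)$. This is an automorphism of a poset, so the system belongs to $\mathcal C$. Given an infinite run, define a model as follows. On the negative copies, all variables are false. On copy $n\ge0$:

- $k$ is interpreted by $(J_n,J_{n+1})$;
- a register holding $m$ at time $n$ is interpreted by $(J_m,J_{m+1})$;
- $c_j$ is true throughout the copy if $j$ is the transition taken at time $n$, and is false throughout otherwise.

Then $\mathit{step}$ is true everywhere, $\mathit{init}$ is true at $(*,0)$, and $\mathit{bad}$ is false at $(*,n)$ for all $n\ge0$. If the run is recurring, then $\Diamond\mathit{at}_{q_0}$ is true everywhere and $\Box\neg\mathit{at}_{q_0}$ is false everywhere.

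*Proof of Theorem 3.* Each choice of $\mathsf H$ has two properties. If $\mathsf H\psi$ is true at $x$, then $\psi$ is true along the orbit of $x$. If $\psi$ is true everywhere, then so is $\mathsf H\psi$.

(1) If $\xi$ fails in a model from $\mathcal C$, some point satisfies its antecedent but not $\Diamond\mathit{bad}$. Lemma 7.1 gives a run, which is recurring because $\Diamond\mathit{at}_{q_0}$ holds along the orbit. Conversely, the model of a recurring run falsifies $\xi$ at $(*,0)$. So $\xi$ is valid over $\mathcal C$ iff there is no recurring run.

(2) Take a fresh variable $e$ and consider
$$\Big(\mathit{init}\wedge\mathsf H\big(\mathit{step}\wedge((\mathit{bad}\vee\bigcirc e)\to e)\big)\Big)\to e.$$
If a point satisfies the antecedent but not $e$, then $e$ and $\mathit{bad}$ are false along its orbit. Lemma 7.1 then gives an infinite run. Conversely, given an infinite run, use the model above and make $e$ false exactly at the points $(*,n)$ with $n\ge0$. So the formula is valid over $\mathcal C$ iff there is no infinite run.

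(3) In the formula of (2), take $\mathsf H=\Box$ and add the conjunct $\Box\neg\mathit{at}_{q_0}\to e$ inside $\mathsf H$. The model of a recurring run still falsifies the formula.

Conversely, take a point $x$ of a persistent poset that satisfies the antecedent but not $e$. As in (2), we obtain a run, and now $\Box\neg\mathit{at}_{q_0}$ is false at every $f^n(x)$. In a poset, intersections of open sets are open. Hence $\neg\mathit{at}_{q_0}$ is false at $f^m(x)$ for infinitely many $m$.

For such an $m$, some point above $f^m(x)$ satisfies a variable $c_i$ with $i$ starting at $q_0$. That point also satisfies $\mathit{step}$ and the variable $c_j$ that is true at $f^m(x)$. So $i=j$, and the run is recurring. ∎
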